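\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\eps{\varepsilon}

\title{Tetrahedron coverings in 3-graphs without flag algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What minimum vertex degree forces every vertex of a $3$-graph to lie in a tetrahedron? Falgas-Ravry, Markstr\"om and Zhao placed the threshold density between $19/27$ and $19/27+7.4\times10^{-9}$, using a computer flag algebra calculation for the upper bound. We prove by hand that it equals $19/27$, as they conjectured.

To do so we show that an $n$-vertex graph with at least $19n^2/54$ edges has a vertex in at least $4n^2/27$ triangles. The proof applies two elementary inequalities for cuts to the non-neighbourhoods of four greedily chosen vertices.
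\end{abstract}

\section{Introduction}

Let $F$ be a $3$-uniform hypergraph ($3$-graph). How large must the degrees in a $3$-graph $H$ be before every vertex of $H$ lies in a copy of $F$? This question asks for more than Tur\'an's problem, where one copy suffices, and for less than the tiling problem, where the copies must be disjoint. It arose in work of Han, Zang and Zhao~\cite{HZZ} on tilings. Its systematic study was begun by Falgas-Ravry and Zhao~\cite{FZ}, who treated codegree conditions. For vertex-degree results on several small $3$-graphs, see~\cite{FMZ,GW,MHY}.

Write $\delta_1(H)$ for the least number of edges of $H$ through a vertex. Let $c_1(n,F)$ be the largest value of $\delta_1(H)$ over $n$-vertex $3$-graphs $H$ in which some vertex lies in no copy of $F$, and set
\[c_1(F):=\lim_{n\to\infty}c_1(n,F)\Big/\binom{n-1}{2}.\]
For the tetrahedron $K_4^{(3)}$, Falgas-Ravry, Markstr\"om and Zhao~\cite[Theorem 1.3]{FMZ} proved that
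\[\frac{19}{27}\le c_1(K_4^{(3)})\le\frac{19}{27}+7.4\times10^{-9},\]
and conjectured that the lower bound is the truth. Their upper bound is the output of a semidefinite program in Razborov's flag algebras~\cite{Raz07}, and we know of no other proof of it. We replace that computation by an elementary argument, which also removes the error term.

\begin{theorem}\label{thm:cover}
For all $n\ge3$ we have $c_1(n+1,K_4^{(3)})<19n^2/54$. Moreover $c_1(n,K_4^{(3)})=19n^2/54+O(n)$, and so $c_1(K_4^{(3)})=19/27$.
\end{theorem}

As was observed in~\cite{FMZ}, this is really a problem about graphs. The \emph{triangle-degree} $t(y)$ of a vertex $y$ is the number of triangles through $y$. The next result is the bound predicted by~\cite[Conjecture 1.5]{FMZ} at edge density $19/27$.

\begin{theorem}\label{thm:graph}
Every graph with $n$ vertices and at least $19n^2/54$ edges has a vertex $y$ with $t(y)\ge4n^2/27$.
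\end{theorem}

The least possible \emph{average} triangle-degree was found by Razborov~\cite{Raz08}, and under a minimum degree condition in this range by Lo~\cite{Lo}. Averaging cannot give Theorem~\ref{thm:graph}: Lo's extremal graphs of degree $19n/27$ have average triangle-degree $968n^2/6561$, whereas $4/27=972/6561$.

We work instead with cuts in the complement graph. The two properties of cuts that we need, submodularity and posimodularity, are standard (see~\cite{NI}), and we include their proofs. Choosing vertices greedily by degree goes back to Erd\H{o}s's proof of Tur\'an's theorem~\cite{Erdos}; see also~\cite{BN,Bondy}. Sorting pairs of vertices by the size of their common neighbourhood is a feature of Lo's work~\cite{Lo}.

\subsection*{Structure of the paper}
Section~\ref{sec:cover} derives Theorem~\ref{thm:cover} from Theorem~\ref{thm:graph}, which is proved in Section~\ref{sec:graph}. Section~\ref{sec:end} comments on what remains open.

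\subsection*{Notation}
We write $[k]=\{1,\dots,k\}$ and $x_+=\max(x,0)$. The \emph{link} of a vertex $v$ in a $3$-graph is the graph formed by the pairs that make an edge with $v$. All decimal constants in the proofs are exact.

\section{Covering in $3$-graphs}\label{sec:cover}

\subsection{Proof of Theorem~\ref{thm:cover}}
Both the construction and the passage to the link are due to Falgas-Ravry, Markstr\"om and Zhao~\cite{FMZ}.

\begin{proof}[Proof of Theorem~\ref{thm:cover}, assuming Theorem~\ref{thm:graph}]\

\noindent\textbf{Lower bound:} let $54\mid n$. Form $G$ from the complete tripartite graph with parts of size $n/3$ by placing an $(n/27)$-regular bipartite graph inside each part. Then $G$ has $19n^2/54$ edges, and every vertex has triangle-degree $n^2/9+n^2/81+2n^2/81=4n^2/27$. Let $H$ consist of the triples of $V(G)$ that are not triangles of $G$, together with a new vertex $v$ whose link is $G$. No tetrahedron contains $v$, and $\delta_1(H)\ge19n^2/54-O(n)$. Other orders are obtained by deleting a bounded number of vertices of $G$.

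\medskip\noindent\textbf{Upper bound:} let $H$ have $n+1$ vertices, and let $G$ be the link of a vertex that lies in no tetrahedron. No triangle of $G$ is an edge of $H$. If $\delta_1(H)\ge19n^2/54$, then Theorem~\ref{thm:graph} applies to $G$. It gives a vertex whose degree in $H$ is at most $\binom n2-4n^2/27<19n^2/54$, a contradiction.
\end{proof}

\subsection{$K_4^{(3)-}$}
For completeness we note that the count behind~\cite[Theorem 1.1]{FMZ}, on the tetrahedron minus an edge, can be shortened. Let $H$ have order $n\ge5$, and let the link $G$ of $v$ have average degree $d$. Then $v$ lies in no $K_4^{(3)-}$ exactly when $G$ is triangle-free and no two-edge path of $G$ spans an edge of $H$. By convexity there are at least $(n-1)\binom d2$ such paths. So the vertices of $G$ have average degree in $H$ at most
\[\theta(d):=\binom{n-2}2+d-3\binom d2 .\]
If $G$ is regular and $H$ is maximal, they all have exactly this degree. Let $d_\star\in[1,\frac{n-1}2]$ solve $\theta(d)=\frac{n-1}2d$. Since $\theta$ decreases for $d\ge1$, we get $c_1(n,K_4^{(3)-})\le\frac{n-1}2d_\star$. For odd $n$, a $\lfloor d_\star\rfloor$-regular bipartite $G$ gives the lower bound $\frac{n-1}2\lfloor d_\star\rfloor$.

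\section{Triangle-degree in graphs}\label{sec:graph}

Throughout this section $G$ is a counterexample to Theorem~\ref{thm:graph}, with vertex set $V$. After replacing each vertex by $54$ independent copies and deleting some edges, we may assume that $G$ has exactly $19n^2/54$ edges.

\subsection{Non-neighbourhoods and cuts}

Give each vertex mass $27/n$. From now on $|X|$ is the \emph{mass} of a set $X\subseteq V$, so $|V|=27$, and all sums over vertices are weighted by mass. Let $A(y)$ be the set of vertices not adjacent to $y$, including $y$ itself. Put
\[f(y):=|A(y)|-8,\]
and let $f(X)$ be the sum of $f$ over $X$. Our edge count says that $f(V)=0$.

Let $m(X,Y)=m(Y,X)$ be the sum of $|A(y)\cap Y|$ over $y\in X$. Define
\[\partial X:=m(X,V\setminus X),\qquad q(X):=|X|^2-m(X,X),\qquad \pi(X):=\partial X+f(X).\]
Thus $\partial$ measures cuts in the complement of $G$. The quantity $q(X)\ge0$ is the sum of $|X\setminus A(y)|$ over $y\in X$, and measures ordered pairs of adjacent vertices in $X$. As $m(X,V)=8|X|+f(X)$, we have
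\begin{equation}\label{eq:cut}
\partial X=|X|(8-|X|)+f(X)+q(X).
\end{equation}

\begin{lemma}\label{lem:one}
Every vertex $y$ satisfies $\pi(A(y))<7+30f(y)-f(y)^2$.
\end{lemma}
\begin{proof}
Write $A=A(y)$. Since $m(V,V)=216$, we have $m(V\setminus A,V\setminus A)=216-8|A|-\pi(A)$. Hence
\[q(V\setminus A)=209-30f(y)+f(y)^2+\pi(A).\]
The left side equals $2t(y)(27/n)^2$, which is less than $216$.
\end{proof}

\begin{lemma}\label{lem:cuts}
\emph{(i)} For all $X,Y\subseteq V$ we have $\pi(X)+\pi(Y)\ge\pi(X\cup Y)+\pi(X\cap Y)$.

\emph{(ii)} Let $y_1,\dots,y_k$ be vertices, and let $P_i:=A(y_i)\setminus\bigcup_{l\ne i}A(y_l)$. Then
\[\sum_{i}\Big(|P_i|(8-|P_i|)+q(P_i)+f(P_i)+f(A(y_i))\Big)<\sum_i\big(7+30f(y_i)-f(y_i)^2\big).\]
\end{lemma}
\begin{proof}
Any pair of vertices is separated by at least as many of $X,Y$ as of $X\cup Y,X\cap Y$. This gives (i).

Likewise, a pair $\{a,b\}$ is separated by at least as many of the sets $A(y_i)$ as of the sets $P_i$. Indeed, if $a\in P_i$ and $b\in P_l$ with $l\ne i$, then both $A(y_i)$ and $A(y_l)$ separate it. If $a\in P_i$ and $b$ lies in no $P_l$, then either $b\notin A(y_i)$ or $b$ lies in some other $A(y_l)$, so at least one set separates it. Therefore $\sum_i\partial P_i\le\sum_i\partial A(y_i)$, and (ii) follows from \eqref{eq:cut} and Lemma~\ref{lem:one}.
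\end{proof}

\begin{remark}\rm
These lemmas dispose of regular graphs at once, and this case shows the plan. Let $f\equiv0$. If two non-neighbourhoods meet in mass $c$, then (ii) gives $c(8-c)<7$, so $c<1$ or $c>7$. No four of them pairwise meet in mass less than $1$. Otherwise $|P_i|>5$ for each $i$ and $\sum_i(8-|P_i|)\ge\frac43(32-27)$, so the left side of (ii) would exceed $28$.

A maximal family of non-neighbourhoods with small pairwise intersections thus has at most three members. They miss a set of mass at least $3$, and each vertex of that set has non-neighbours of mass more than $7$ in one of them. Their cuts therefore add up to more than $21$, contrary to Lemma~\ref{lem:one}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:graph}}

In general we choose three vertices of high degree whose non-neighbourhoods overlap little. We then find a fourth vertex with too few non-neighbours in these three sets, and apply Lemma~\ref{lem:cuts}(ii) twice.

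\medskip\noindent\textbf{Three greedy vertices.} Let $L_0=\emptyset$. For $j=1,2,3$ in turn, choose $x_j\in V$ to minimise
\[f(y)+\tfrac15|A(y)\cap L_{j-1}|,\]
call the minimum $\eps_j$, and put $A_j=A(x_j)$ and $L_j=L_{j-1}\cup A_j$. Clearly $\eps_1\le\eps_2\le\eps_3$. Write
\[f_j=f(x_j),\quad D_j=A_j\setminus L_{j-1},\quad \omega_j=|A_j\cap L_{j-1}|,\quad J_j=m(A_j,L_{j-1}\setminus A_j).\]
Let $s=\sum\eps_j$, $\omega=\sum\omega_j$ and $J=\sum J_j$. The quantities $\omega$ and $J$ are error terms, which vanish in the construction of Section~\ref{sec:cover}. Since $\eps_j=f_j+\omega_j/5$, we have $|D_j|=8+\eps_j-1.2\,\omega_j$. So the set $R=V\setminus L_3$ has mass
\[r:=3-s+1.2\,\omega=3-\textstyle\sum f_j+\omega.\]

By the choice of $x_j$, every vertex $y$ satisfies
\begin{equation}\label{eq:greedy}
f(y)\ge\eps_j-\tfrac15|A(y)\cap L_{j-1}|\ge f_j-\tfrac15|A(y)\cap(L_{j-1}\setminus A_j)|.
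\end{equation}
Summing over $y$ gives
\begin{equation}\label{eq:inside}
f(X)\ge f_j|X|-J_j/5\qquad\text{for all }X\subseteq A_j.
\end{equation}
Put $p(x)=7+22x-2x^2$. Lemma~\ref{lem:one} and \eqref{eq:inside} with $X=A_j$ show that
\begin{equation}\label{eq:budget}
b_j:=m(D_j,V\setminus L_j)\le\partial A_j-J_j<p(f_j)-0.8J_j .
\end{equation}

\begin{claim}\label{cl:bounds}
We have $f(y)>-0.31$ for all $y$. Furthermore
\[\eps_3<0.42,\qquad s<0.31,\qquad r<4.55,\qquad \omega<1.6,\qquad r<3.2+\omega.\]
\end{claim}
\begin{proof}
The minimum of $f$ is $f_1=\eps_1\le0$, and $p(f_1)>0$ by \eqref{eq:budget}. This gives the first assertion.

Let $j\in\{2,3\}$. Apply the first inequality of \eqref{eq:greedy} with index $k$ on $D_k$ for each $k<j$, and with index $j$ on $V\setminus L_{j-1}$. Summing and using $f(V)=0$, we obtain
\[27\eps_j-\sum_{k<j}|D_k|(\eps_j-\eps_k)\le\frac15\sum_{k<j}b_k .\]
Here $|D_k|\le8+\eps_k$. Also $b_k<p(\eps_k)$ as long as $\eps_k\le1$, since $p$ increases up to that point. For $j=2$ we get $(19-\eps_1)\eps_2<1.4-3.6\eps_1$, so $x:=\eps_1+\eps_2$ lies in $(-0.62,\,0.074)$. For $j=3$ we then get
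\[(11-x)\eps_3<2.8-3.6x-1.4(\eps_1^2+\eps_2^2)\le2.8-3.6x-0.7x^2 .\]
On this range of $x$ the last expression is below both $0.42(11-x)$ and $(0.31-x)(11-x)$. Hence $\eps_3<0.42$ and $s<0.31$.

It follows that $\omega_j=5(\eps_j-f_j)<3.65$. As $\omega_1=0$, this gives $r<11.3$. By \eqref{eq:cut},
\[\pi(A_j\cap L_{j-1})\ge\omega_j(7.38-\omega_j)\ge3.6\,\omega_j,\qquad \pi(L_3)=\partial R-f(R)\ge r(8-r).\]
Lemma~\ref{lem:one} and two applications of Lemma~\ref{lem:cuts}(i) now yield
\begin{equation}\label{eq:three}
21+30\textstyle\sum f_j>r(8-r)+3.6\,\omega .
\end{equation}
Substituting $\sum f_j=s-\omega/5$ and $1.2\,\omega=r-3+s$, we find $r(16-r)<45+22s<52$. With $r<11.3$ this forces $r<4.55$, and then $\omega<1.6$. Finally, if $r\ge3.2+\omega$ then $\sum f_j\le-0.2$ and $r(8-r)>15$, contradicting \eqref{eq:three}.
\end{proof}

\noindent\textbf{The fourth vertex.} Give each vertex $y$ the weight $2-f(y)$, so that the total weight is $54$. Put $\kappa(x)=(7+x)/2$ and $\kappa_j=\kappa(\eps_j)\in(3.34,\,3.71)$. The reason for these choices is the identity
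\begin{equation}\label{eq:identity}
(8+x)(2-x)+\frac{p(x)}{\kappa(x)}=18-\frac{17+x}{7+x}\,x^2 .
\end{equation}
Informally, $A_j$ accounts for weight at most $18$, if non-neighbours in $A_j$ pay for the weight of outside vertices at the rate $1/\kappa_j$. So some vertex is underpaid, and we pick the worst one.

Let $u_j(y)$ be the point of the interval $[\eps_j,\eps_3]$ nearest to $f(y)$, and define
\[v(y):=\min_{j\in[3]}\Big(\kappa(u_j(y))\,(2-f(y))-|A(y)\cap L_j|\Big).\]
Choose $z\in V$ to maximise $v$. Write
\[\mu=v(z),\qquad \varphi=f(z),\qquad h=|A(z)\cap R|,\qquad g=\varphi+2J/45 .\]

\begin{claim}\label{cl:mu}
We have $\mu>2.4\sum\eps_j^2+1.2\,\omega+J/5$. Moreover
\begin{equation}\label{eq:g}
4.5g<h-0.86-1.2\,\omega,\qquad\text{and in particular}\quad\varphi\le g<0.52 .
\end{equation}
\end{claim}
\begin{proof}
For $y\in D_j$, inequality \eqref{eq:greedy} gives
\[2-f(y)\le2-\eps_j+\sum_{k<j}|A(y)\cap D_k|/\kappa_k .\]
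For $y\in R$, use $v(y)\le\mu$ and the fact that $\kappa(u_j(y))\ge\kappa_k$ whenever $k\le j$. This gives
\[2-f(y)\le\mu_+/3.34+\sum_{k\le3}|A(y)\cap D_k|/\kappa_k .\]
Summing over $V$, we obtain
\[54\le r\mu_+/3.34+\sum_j\big(|D_j|(2-\eps_j)+b_j/\kappa_j\big).\]
Now $|D_j|=8+\eps_j-1.2\,\omega_j$. Since $p'>20$ on $[f_j,\eps_j]$, inequality \eqref{eq:budget} gives $b_j<p(\eps_j)-4\omega_j-0.8J_j$. So by \eqref{eq:identity},
\begin{align*}
r\mu_+&>3.34\sum_j\Big(\frac{17+\eps_j}{7+\eps_j}\,\eps_j^2+1.2(2-\eps_j)\omega_j+\frac{4\omega_j+0.8J_j}{\kappa_j}\Big)\\
&\ge7.8\textstyle\sum\eps_j^2+9.9\,\omega+0.7J.
\end{align*}
In particular $\mu>0$, and hence $0<2-\varphi<2.31$. Taking $j=3$ in the definition of $v(z)$, we have
\begin{equation}\label{eq:muupper}
\mu\le\kappa_3(2-\varphi)-(8+\varphi-h)=h-1-4.5\varphi+\eps_3(2-\varphi)/2 .
\end{equation}
As $h\le r<4.55$, this shows $\mu<6$. Together with $r<3.2+\omega$, it follows that $3.2\mu>7.8\sum\eps_j^2+3.9\,\omega+0.7J$, which gives the first assertion.

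Insert this bound in \eqref{eq:muupper}, and note that
\[\eps_3(2-\varphi)/2-2.4\eps_3^2\le(2-\varphi)^2/38.4<0.14.\]
The result is \eqref{eq:g}, whose second part uses $h<3.2+\omega$.
\end{proof}

The maximality of $z$ lets us treat its non-neighbours as though their degrees were no larger than that of $z$, up to an error $\delta_i:=(\eps_i-\varphi)_+$.

\begin{claim}\label{cl:max}
If $i\in[3]$ and $B\supseteq A(z)\setminus L_i$, then $q(B)+2f(B)\ge|B|(2\varphi-1.2\,\delta_i)$.
\end{claim}
\begin{proof}
It suffices to show that every vertex $y$ satisfies $|B\setminus A(y)|\ge2\Delta-1.2\,\delta_i$, where $\Delta=\varphi-f(y)$. We may assume $\Delta>0$. Let $j$ attain the minimum in $v(y)$, and put $l=\max(i,j)$, $u=u_l(z)$ and $u'=u_j(y)$. Then $u\le u_j(z)+\delta_i\le u'+\Delta+\delta_i$. Since $v(y)\le v(z)$,
\begin{align*}
|B\setminus A(y)|&\ge|A(z)\setminus L_l|-|A(y)\setminus L_j|\\
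&\ge(1+\kappa(u'))\Delta-(u-u')(2-\varphi)/2\ \ge\ 4\Delta-1.2(\Delta+\delta_i).\qedhere
\end{align*}
\end{proof}

\noindent\textbf{Comparing $z$ with one $x_i$.} Let $c_i=|A(z)\cap A_i|$.

\begin{claim}\label{cl:pair}
For each $i\in[3]$ we have $c_i<2.5+2f_i$.
\end{claim}
\begin{proof}
Suppose that $c:=c_i\ge2.5+2f_i$, and let $B=A(z)\setminus A_i$. Lemma~\ref{lem:cuts}(ii) for $x_i$ and $z$ reads
\begin{multline*}
(8+f_i-c)(c-f_i)+2f(A_i)+(8+\varphi-c)(c-\varphi)+q(B)+2f(B)\\
<14+30(f_i+\varphi)-f_i^2-\varphi^2 .
\end{multline*}
Apply \eqref{eq:inside} and Claim~\ref{cl:max}, noting that $0.6|B|=0.6(8+\varphi-c)<4$. After halving, we obtain
\begin{equation}\label{eq:pair}
c(8+f_i-c)<7+11f_i-f_i^2+\Phi(\varphi)+J/5,
\end{equation}
where $\Phi(x):=11x-x^2+4(\eps_i-x)_+$. This function has slope at least $6$ for $x\le0.52$. Hence $\Phi(\varphi)+J/5\le\Phi(g)<\Phi(0.52)<5.45$.

For $-0.31\le x\le0.42$ and $2.5+2x\le a\le5.5-x$ we have
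\begin{equation}\label{eq:middle}
a(8+x-a)\ge(2.5+2x)(5.5-x)>7+11x-x^2+5.45,
\end{equation}
the last difference being $1.3-2.5x-x^2$. So \eqref{eq:pair} forces $c>5.5-f_i$.

Put $\psi=\varphi+\delta_i=\max(\varphi,\eps_i)$ and $u=u_i(z)$, so that $f_i\le u\le\psi<0.52$. Let
\[\gamma(x):=\kappa(u)(2-x)-2.4u^2.\]
By \eqref{eq:greedy} we have $|A(z)\cap L_{i-1}|\ge5\delta_i$, and so $|A(z)\cap L_i|\ge c+5\delta_i-\omega_i$. Taking $j=i$ in the definition of $v(z)$ gives $\mu\le\kappa(u)(2-\psi)-c+\omega_i$. Since $u^2\le\sum\eps_j^2$, Claim~\ref{cl:mu} now shows that
\[5.5-u<c<\gamma(\psi)-J/5 .\]

Inequality \eqref{eq:pair} remains true when $f_i$ is raised to $u$ (because $c<9$) and $\varphi$ is raised to $\psi$. The function $a\mapsto a(8+u-a)$ has slope below $-1$ for $a\ge5.5-u$. Replacing $c$ by $\gamma(\psi)$ therefore absorbs the term $J/5$, and we get $F(\psi)<0$, where
\[F(x):=\gamma(x)\big(8+u-\gamma(x)\big)-(7+11u-u^2+11x-x^2).\]
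But $F$ is a concave quadratic, and it is nonnegative at both ends of the interval $[u,0.52]$. At the left end,
\[F(u)=u^2(10.65-17.4u-8.41u^2)\ge0.\]
At the right end, $\gamma(0.52)=5.18+0.74u-2.4u^2$ lies between $2.5+2u$ and $5.5-u$, so $F(0.52)>0$ by \eqref{eq:middle}. This is a contradiction.
\end{proof}

\noindent\textbf{Comparing $z$ with all three.} Apply Lemma~\ref{lem:cuts}(ii) to $x_1,x_2,x_3,z$, with resulting sets $P_1,P_2,P_3$ and $B=A(z)\cap R$. Let $C_i=A(z)\cap D_i$. Then $f(A(z))=f(B)+\sum f(C_i)$ and $\sum|C_i|=8+\varphi-h$.

We have $c_i\le|A_i\setminus P_i|\le c_i+\omega$. Claims~\ref{cl:bounds} and~\ref{cl:pair} give $2c_i+\omega<8+f_i$. Hence
\[|P_i|(8+f_i-|P_i|)\ge c_i(8+f_i-c_i)\ge(5.5-f_i)|C_i|.\]
Applying \eqref{eq:inside} to $P_i\cup C_i$ and to $A_i$, we deduce that
\[|P_i|(8-|P_i|)+f(P_i)+f(C_i)+f(A_i)\ge5.5|C_i|+8f_i-2J_i/5 .\]
With Claim~\ref{cl:max} for $B$, Lemma~\ref{lem:cuts}(ii) now yields
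\[(8-h)(5.5+h)<28+22\textstyle\sum f_i+(24.5-2h)\varphi+1.2h\delta_3+2J/5 .\]
The function $T(x):=(24.5-2h)x+1.2h(0.42-x)_+$ has slope greater than $9$, because $h<4.55$. So $T(\varphi)+2J/5\le T(g)$, and
\begin{equation}\label{eq:four}
44+2.5h-h^2<28+22s-4.4\,\omega+T(g).
\end{equation}

If $h\le2.5$, then $g<0.365$ by \eqref{eq:g}, and so $T(g)<9$. The right side of \eqref{eq:four} is then less than $44$, while the left side is at least $44$.

So $2.5<h<4.55$. Put $\eta=0.31-s>0$, so that $h\le r=2.69+\eta+1.2\,\omega$. By \eqref{eq:g} we have $g<0.42+\eta/4.5$, whence $T(g)<10.29-0.84h+5\eta$. The right side of \eqref{eq:four} is thus less than
\[45.11-0.84h-17\eta-4.4\,\omega\le45.11-0.84h-3.6(h-2.69).\]
It follows that $h^2-6.94h+10.8>0$. This convex function is negative at both $h=2.5$ and $h=4.55$, so we have reached a contradiction. Theorem~\ref{thm:graph} is proved.\qed

\section{Concluding remarks}\label{sec:end}

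We have confirmed the triangle-degree conjecture of~\cite{FMZ} only at the density $19/27$, which is the one that governs tetrahedron coverings. Lemmas~\ref{lem:one} and~\ref{lem:cuts} have analogues at every density, but the constants in the greedy argument were chosen for this one. Further ideas seem to be needed for the densities at which the conjectured extremal graphs arise by deleting edges from a complete multipartite graph. It would also be interesting to determine the linear term of $c_1(n,K_4^{(3)})$.

\end{document}
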